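\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\coker}{coker}

\title{The kernel of the Gilmer--Masbaum map for all torus bundles}
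\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every oriented torus bundle over the circle, we determine the kernel and the rank of the Gilmer--Masbaum evaluation map on each graded subspace of the Kauffman bracket skein module. We deduce the list of all monodromies for which these restrictions are injective. For the $k$-th power of a Dehn twist, $k\geq1$, this happens exactly when $k$ is $1$, $2$, $4$, $p^\alpha$ or $2p^\alpha$ with $p$ an odd prime, which settles the cases left open by Kitaeff. For Anosov monodromies the evaluation map may detect only about the square root of the dimension, and this exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Write $S(M)$ for the Kauffman bracket skein module over $\Q(A)$ of a closed oriented $3$-manifold $M$, as defined by Przytycki \cite{Prz} and Turaev \cite{Tur}. This space has finite dimension \cite{GJS}, and quantum invariants are one of the main tools for bounding the dimension from below. Gilmer and Masbaum \cite{GM} used them for $\Sigma_g\times\mathbb S^1$, and Detcherry and Wolff \cite{DW} proved that their bound is exact. Kitaeff \cite{Kit} then found mapping tori of powers of a Dehn twist for which it is not. We compute what the method detects for an arbitrary torus bundle.

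\subsection{The evaluation map}

Let $\U_0$ be the set of roots of unity of order $2r$ with $r>1$. Let $\C^{\U_0}_{a.e.}$ be the $\Q(A)$-vector space of complex functions on $\U_0$, where values at finitely many points are disregarded. The Witten--Reshetikhin--Turaev invariants define a $\Q(A)$-linear map
\[
ev\colon S(M)\longrightarrow\C^{\U_0}_{a.e.},\qquad L\longmapsto\big(\zeta\mapsto RT_\zeta(M,L)\big).
\]
This is the version used in \cite{Kit}. The original map of \cite{GM}, which we call $ev^{odd}$, keeps only the odd values of $r$.

The skein module is the direct sum of its \emph{graded subspaces} $S_w(M)$, $w\in H_1(M;\Z/2)$, and the Gilmer--Masbaum lower bound for $\dim S(M)$ is
\[
GM(M):=\sum_w\dim ev(S_w(M)).
\]
It is exact if and only if $ev$ is injective on every $S_w(M)$. We then say that $ev$ is \emph{graded injective}.

\subsection*{Torus bundles}

For $B\in SL_2(\Z)$, let $M_B$ be the mapping torus of $B$ acting on $\mathbb T^2$, and let $t=\Tr B$. Put $B_k=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and $M_k=M_{B_k}$. The result that we improve is the following.

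\begin{theorem}[\cite{Kit}]\label{Thm:Kit}
Let $k\geq1$, and let $p$ stand for an odd prime. The map $ev$ is graded injective for $M_k$ if $k$ is $1$, $2$, $4$, $p$ or $2p$. It is not graded injective if $k$ has none of the forms $1$, $2$, $4$, $p^\alpha$, $2p^\alpha$.
\end{theorem}

The cases $p^\alpha$ and $2p^\alpha$ with $\alpha>1$ are left open in \cite{Kit}. That paper also bounds $GM(M_k)$ from above, proves that the bound is attained for square-free $k$, and treats the monodromy $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The $3$-torus is due to Gilmer \cite{Gil18}, who had earlier studied a related question for lens spaces \cite{Gil99}.

Our answer is expressed through two finite groups. Let $\Lambda=\Z^2$ and $\omega(x,y)=\det(x,y)$. For $C\in SL_2(\Z)$, set
\[
\Lambda_C=\Lambda\cap(C-I)\Q^2,\qquad D(C)=\Lambda_C/(C-I)\Lambda\cong\operatorname{Tors}H_1(M_C;\Z).
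\]
The group $D(C)$ carries a \emph{linking form}, that is, a nondegenerate symmetric bilinear form $\ell$ with values in $\Q/\Z$. It is given by $\ell(v,v')=\omega(y,v')\bmod\Z$, where $y\in\Q^2$ satisfies $(C-I)y=v$ (see Section \ref{Sec:Basis}). We write
\[
Q(v)=\ell(v,v),\qquad D^+=D(B),\qquad D^-=D(-B).
\]
Each $D^\pm$ is generated by two elements, and $|D^\pm|=|t\mp2|$ when this number is nonzero.

\subsection*{The horizontal part}

Let $h_B\subset H_1(M_B;\Z/2)$ be the image of the homology of the fibre, so that $h_B=\coker(\pm B-I)\otimes\Z/2$ for either sign. Following \cite{Kit}, we call $\cH_B=\bigoplus_{w\in h_B}S_w(M_B)$ the \emph{horizontal part}. We use the following theorem of Kinnear, which builds on \cite{GJV}. In it, $S(\mathbb T^2)$ is the skein algebra of the fibre.

\begin{theorem}[{\cite[Sections 1 and 4]{Kin}}]\label{Thm:Kinnear}
The inclusion of the fibre induces an isomorphism
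\[
S(\mathbb T^2)/\Span\{ab-bB(a)\mid a,b\in S(\mathbb T^2)\}\cong\cH_B .
\]
Moreover, $\dim\cH_B=|D^+/\{\pm1\}|+|D^-/\{\pm1\}|$ and $\dim S(M_B)=\dim\cH_B+|h_B|$.
\end{theorem}

The opposite gluing convention replaces $B$ by $B^{-1}$ and $\ell$ by $-\ell$. This affects neither our criteria nor our dimension formulas.

\subsection*{The results}

\begin{theorem}\label{Thm:Main}
Let $B\in SL_2(\Z)$.
\begin{enumerate}
\item The map $ev$ is graded injective for $M_B$ if and only if each of the groups $2D^+$ and $2D^-$ is cyclic of order $1$, $2$ or a power of an odd prime.
\item The map $ev^{odd}$ is graded injective if and only if each of them is cyclic of order $1$ or a power of an odd prime.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:List}
The map $ev$ is graded injective for $M_B$ exactly in the following cases:
\begin{enumerate}
\item $B$ or $-B$ is conjugate to $B_k$, where $|k|$ is $0$, $1$, $2$, $4$, $p^\alpha$ or $2p^\alpha$ with $p$ an odd prime;
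\item $t\not\equiv2\pmod4$, each of $t-2$ and $t+2$ has at most one odd prime divisor, and there is no odd prime modulo which $B\equiv\pm I$;
\item $t\in\{\pm6,\pm10\}$ and $B\equiv I\pmod2$.
\end{enumerate}
\end{corollary}

These statements come from a description of the kernel. Put $\ee(x)=e^{2i\pi x}$. On a finite abelian group $D$ with a linking form, we use the functions $g_s=\ee(sQ)$, $s\in\Z$, and the Fourier transform
\[
\widehat f(v)=\frac1{|D|}\sum_{x\in D}f(x)\,\ee(\ell(v,x)).
\]
The values of $\widehat g_s$ are generalised quadratic Gauss sums. We denote by $D_p$ the $p$-primary part of $D$.

\begin{definition}
Let $\cE(D)=\Span_\C\{g_s\mid s\in\Z\}$, which is the space of functions of $Q$, and let $\widehat\cE(D)$ be its Fourier transform. Inside $\C^D=\bigotimes_p\C^{D_p}$, set
\[
\cF(D)=\bigotimes_p\big(\cE(D_p)+\widehat\cE(D_p)\big).
\]
Define $\cF^{odd}(D)$ by replacing the factor at $p=2$ with $\cE(D_2)$.
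\end{definition}

Proposition \ref{Prop:Basis} identifies $\cH_B$ explicitly with the space of pairs $(R^+,R^-)$ of even functions $R^\pm\colon D^\pm\to\Q(A)$, $v\mapsto R^\pm_v$.

\begin{theorem}\label{Thm:Kernel}
An element $(R^+,R^-)\in\cH_B$ lies in the kernel of $ev$ if and only if, for each of the two signs,
\[
\sum_{v\in D^\pm}R^\pm_v\,f(v)=0\quad\text{in }\C(A)\qquad\text{for all }f\in\cF(D^\pm).
\]
The same holds for $ev^{odd}$ with $\cF^{odd}$ in place of $\cF$. For $w\notin h_B$, the space $S_w(M_B)$ is a line on which both maps are injective.
\end{theorem}

The rank is then obtained by counting values of $Q$.

\begin{definition}\label{Def:R}
Let $D$ be a $p$-group with a linking form. Let $Z=\{v\in2D\mid Q(v)=0\}$, and let $Z^\perp$ be the orthogonal of this set for $\ell$. Put $\delta(D)=2$ if $p=2$ and either $|D|$ is not a square or $Q(v)\neq0$ for some $v$ of order $2$. In all other cases, put $\delta(D)=1$ if $Z^\perp$ is a union of fibres of $Q$, and $\delta(D)=0$ if it is not. Set
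\[
\cR(D)=\begin{cases}
|Q(D)|+|p\,Q(D)|-\delta(D)&\text{if $p$ is odd},\\[1ex]
|Q(D)|+\sum_{X\in D/2D}|Q(X)|-\delta(D)&\text{if }p=2,
\end{cases}
\]
where $Q(X)\subset\Q/\Z$ is the set of values of $Q$ on $X$. For a general $D$, set $\cR(D)=\prod_p\cR(D_p)$.
\end{definition}

\begin{theorem}\label{Thm:Rank}
For every $B\in SL_2(\Z)$,
\[
\sum_{w\in h_B}\dim ev(S_w(M_B))=\cR(D^+)+\cR(D^-),\qquad GM(M_B)=\cR(D^+)+\cR(D^-)+|h_B|.
\]
\end{theorem}

The individual terms of the sum are given in Remark \ref{Rk:Each}.

\begin{corollary}\label{Cor:Mk}
Let $k=2^\alpha\prod_jp_j^{\alpha_j}$ with distinct odd primes $p_j$. Put $\vartheta(0)=1$ and $\vartheta(\alpha)=\lfloor2^\alpha/3\rfloor+2$ for $\alpha\geq1$. Then
\[
\sum_{w\in h_{B_k}}\dim ev(S_w(M_k))=\vartheta(\alpha)\prod_j\frac{p_j^{\alpha_j}+1}2+\begin{cases}3&\text{if $k$ is odd},\\4&\text{if $k$ is even}.\end{cases}
\]
\end{corollary}

The upper bound of \cite{Kit} is the same expression with $1+3\cdot2^{\alpha-3}$ in place of $\vartheta(\alpha)$ for $\alpha\geq4$. Hence that bound is attained if and only if $32\nmid k$.

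Finally, we find how much can be lost in the Anosov case.

\begin{corollary}\label{Cor:Sqrt}
As $|t|\to\infty$, we have $GM(M_B)\geq(\dim S(M_B))^{1/2-o(1)}$. The exponent is optimal: for every fixed $B$ with $|t|>2$, as $n\to\infty$ through odd integers,
\[
GM(M_{B^n})=(\dim S(M_{B^n}))^{1/2+o(1)}.
\]
\end{corollary}

Section \ref{Sec:Basis} gives coordinates on $\cH_B$. In Section \ref{Sec:ev} we write $ev$ as a difference of two terms attached to $D^+$ and $D^-$; for the empty link, such a formula goes back to Jeffrey \cite{Jef}. We then show that the two terms cannot cancel, by multiplying a fixed root of unity by roots of large prime order. Section \ref{Sec:Gauss} computes the dimension of the spaces of Gauss sums, and Section \ref{Sec:Concl} completes the proofs.

\section{A basis for the horizontal part \texorpdfstring{$\cH_B$}{}}\label{Sec:Basis}

This section makes the decomposition of \cite[Section 3]{Kin} explicit, in a normalisation suited to $ev$.

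Let $C\in SL_2(\Z)$. Since $C$ preserves $\omega$, the space $(C-I)\Q^2$ is the $\omega$-orthogonal of $\ker(C-I)$. So for $v,v'\in\Lambda_C$ with $v=(C-I)y$, the rational numbers
\[
\beta(v,v')=\omega(y,v'),\qquad q(v)=\beta(v,v)=\omega(y,Cy)
\]
do not depend on $y$. Expanding both sides shows that, for $x\in\Lambda$,
\begin{align}
\beta(v',v)-\beta(v,v')&=\omega(v,v'),\label{eq:beta}\\
q(v+(C-I)x)-q(v)&=\omega(x,Cx)+\omega(x+Cx,v).\label{eq:q}
\end{align}
By \eqref{eq:beta}, $\ell=\beta\bmod\Z$ is a symmetric form on $D(C)$, and $Q=q\bmod\Z$. To see that $\ell$ is nondegenerate, suppose that $\omega(y,\cdot)$ is integral on $\Lambda_C$. As $\Lambda_C$ is a direct summand of $\Lambda$, it agrees there with $\omega(x,\cdot)$ for some $x\in\Lambda$. Then $y-x\in\ker(C-I)$ and $v=(C-I)x$.

Put $z=-A$; from now on, elements of $\Q(A)$ are viewed as functions of $z$. Let $\cT$ be the $\Q(z)$-algebra with basis $(Y^v)_{v\in\Lambda}$ and product $Y^vY^{v'}=z^{\omega(v,v')}Y^{v+v'}$. The group $SL_2(\Z)$ acts by $C(Y^v)=Y^{Cv}$, and we write $\theta$ for the action of $-I$. Frohman and Gelca \cite{FG} give a basis $(m,n)_T$ of $S(\mathbb T^2)$ and an algebra isomorphism $S(\mathbb T^2)\cong\cT^\theta$. After the substitution $z=-A$, it reads
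\begin{equation}\label{eq:FG}
(m,n)_T\longmapsto(-1)^{m+n+mn}\big(Y^{(m,n)}+Y^{-(m,n)}\big).
\end{equation}
The sign is $+1$ exactly on $2\Lambda$, so the isomorphism is $SL_2(\Z)$-equivariant.

Let $\cT_C=\cT/\Span\{ab-bC(a)\mid a,b\in\cT\}$.

\begin{lemma}\label{Lemma:TC}
For $v\in\Lambda_C$, the class $b_v$ of $z^{-\lfloor q(v)\rfloor}Y^v$ in $\cT_C$ depends only on the image of $v$ in $D(C)$. The family $(b_v)_{v\in D(C)}$ is a basis of $\cT_C$, and $\theta(b_v)=b_{-v}$.
\end{lemma}

\begin{proof}
Taking $a=Y^x$ and $b=Y^{v-x}$, we see that $\cT_C$ is defined by the relations
\begin{equation}\label{eq:rel}
Y^{v+(C-I)x}=z^{\omega(x,Cx)+\omega(x+Cx,v)}\,Y^v\qquad(v,x\in\Lambda).
\end{equation}
If $v\notin\Lambda_C$, there is an $x$ with $Cx=x$ and $\omega(x,v)\neq0$, and \eqref{eq:rel} gives $Y^v=0$. For $v\in\Lambda_C$, by \eqref{eq:q}, the relations say precisely that $z^{-\lfloor q(v)\rfloor}Y^v$ is constant on each class modulo $(C-I)\Lambda$. The last claim holds because $q$ is even.
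\end{proof}

We identify $\sum R_vb_v\in\cT_C$ with the function $R$ on $D(C)$, so that $(\cT_C)^\theta$ consists of the even functions. The matrices $B$ and $-B$ act in the same way on $\cT^\theta$. By Theorem \ref{Thm:Kinnear}, the two quotient maps therefore induce a map
\[
\Phi\colon\cH_B\longrightarrow(\cT_B)^\theta\oplus(\cT_{-B})^\theta.
\]
For $w\in h_B$, let $X_w^\pm$ be the preimage of $w$ in $D^\pm$. Since $D^\pm$ is a direct summand of $\coker(\pm B-I)$, the nonempty sets $X_w^\pm$ are exactly the cosets of $2D^\pm$.

\begin{proposition}\label{Prop:Basis}
The map $\Phi$ is an isomorphism. It identifies $S_w(M_B)$ with the space of pairs of even functions $(R^+,R^-)$ such that $R^\pm$ is supported on $X_w^\pm$.
\end{proposition}

\begin{proof}
The map respects the gradings, and both sides have the same dimension by Theorem \ref{Thm:Kinnear}. It is enough to prove that it is onto. A linear form vanishing on its image gives two $\theta$-invariant linear forms $\lambda_\pm$ on $\cT$, factoring through $\cT_{\pm B}$, whose sum vanishes on $\cT^\theta$. By invariance, the sum vanishes on $\cT$. So $\lambda=\lambda_+$ factors through both quotients, and
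\[
\lambda(bY^{Bv})=\lambda(Y^vb)=\lambda(bY^{-Bv})\qquad(b\in\cT,\ v\in\Lambda).
\]
It follows that $\lambda(bY^{2x})=\lambda(b)$ for all $b$ and $x$. With $\omega(x,y)=1$, we get
$\lambda(b)=\lambda(bY^{2x}Y^{2y})=z^4\lambda(bY^{2x+2y})=z^4\lambda(b)$. Hence $\lambda=0$.
\end{proof}

\section{Computation of \texorpdfstring{$ev$}{ev} and of its kernel}\label{Sec:ev}

\subsection{The evaluation map as a difference of two traces}

Let $\U$ be the set of roots of unity whose order is not $2$ modulo $4$. For $u\in\U$, let $r$ be the order of $u^2$. Then $u^{r^2}=1$ and $\zeta=-u$ has order $2r$. The map $u\mapsto-u$ is a bijection from $\U\setminus\{1\}$ to $\U_0$.

Let $V_u$ be the complex vector space with basis $(f_j)_{j\in\Z/r}$, and define
\[
Y^{(m,n)}f_j=u^{2mj+mn}f_{j+n},\qquad Pf_j=f_{-j}.
\]
These operators satisfy the product rule of $\cT$ at $z=u$, as well as $Y^{rv}=1$ and $PY^vP=Y^{-v}$. As $v$ runs over representatives of $\Lambda/r\Lambda$, the $Y^v$ form a basis of $\End(V_u)$. So $\End(V_u)$ is presented by the product rule and the relations $Y^{rv}=1$, and $SL_2(\Z)$ acts on it. Automorphisms of a matrix algebra are inner, so for each $C$ there is an operator $W_C$, unique up to a scalar, with
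\[
W_CY^vW_C^{-1}=Y^{Cv}.
\]
By uniqueness, $W_CPW_C^{-1}$ is a multiple of $P$. Since $\Tr P\neq0$, the operators $W_C$ and $P$ commute. We always choose $W_{-B}=PW_B$.

The linear form $\Tr(W_C\,\cdot\,)$ vanishes on the elements $ab-bC(a)$, so it respects \eqref{eq:rel} at $z=u$. Hence, for every $u\in\U$,
\[
\tau_C^u(v):=u^{-\lfloor q(v)\rfloor}\Tr(W_CY^v)\qquad(v\in\Lambda_C)
\]
defines a function on $D(C)$. We abbreviate $\tau^u_{\pm B}$ to $\tau^u_\pm$.

\begin{proposition}\label{Prop:ev}
Let $\mathfrak s\in\cH_B$ and $\Phi(\mathfrak s)=(R^+,R^-)$. For almost all $u\in\U$,
\[
ev(\mathfrak s)(-u)=c_u\Big(\sum_{v\in D^+}R^+_v(u)\,\tau_+^u(v)-\sum_{v\in D^-}R^-_v(u)\,\tau^u_-(v)\Big),
\]
where $c_u\neq0$ does not depend on $\mathfrak s$.
\end{proposition}

\begin{proof}
We use the standard description of the TQFT on the torus, see \cite{BHMV1,BHMV2} and \cite[Section 3]{Kit}. For $r\geq3$, the space $RT_\zeta(\mathbb T^2)$ has generators $e_j$, $j\in\Z$, and relations $e_{-j}=-e_j$, $e_{j+r}=(-1)^re_j$. The skein algebra acts by
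\[
(m,n)_T\,e_j=(-1)^m\big(\zeta^{2mj+mn}e_{j+n}+\zeta^{-2mj+mn}e_{j-n}\big).
\]
The monodromy acts by an invertible operator $\rho(B)$ with $\rho(B)a\rho(B)^{-1}=B(a)$ for $a\in S(\mathbb T^2)$. Up to a nonzero factor independent of $a$, the invariant $RT_\zeta(M_B,a)$ is the trace of $\rho(B)a$.

By \eqref{eq:FG}, the map $f_j\mapsto(-1)^je_j$ identifies this representation of the skein algebra with $V_u/(1+P)V_u\cong V_u^-:=\ker(1+P)$. The operators $Y^v+Y^{-v}$ span the commutant of $P$, so their restrictions span $\End(V_u^-)$. Thus $\rho(B)$ is a nonzero multiple of $W_B|_{V_u^-}$. If $a\in\cT^\theta$ represents $\mathfrak s$, the trace of $W_Ba$ on $V_u^-$ is $\frac12\big(\Tr(W_Ba)-\Tr(W_{-B}a)\big)$. Expanding $a$ in the bases of $\cT_{B}$ and $\cT_{-B}$ gives the formula away from finitely many poles.
\end{proof}

\subsection{The span of the traces}

Call a pair of integers $(a,r)$ \emph{admissible} if $\gcd(a,r)=1$ and $ar$ is even. Given a linking form on $D$, let $L_{a,r}(D)$ be the space of functions $\phi\colon D\to\C$ such that
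\begin{equation}\label{eq:L}
\phi(v+rx)=\ee\Big(a\,\ell(v,x)+\frac{ar}2\,Q(x)\Big)\phi(v)\qquad(v,x\in D).
\end{equation}
Functions of this kind are familiar as matrix coefficients of Weil representations (see \cite{Str}), but we only need the following elementary facts.

\begin{lemma}\label{Lemma:L}
Each $L_{a,r}(D)$ is a line. The lines with $r\geq1$ span $\cF(D)$, and those with $r\geq1$ odd span $\cF^{odd}(D)$. Both spaces are stable under multiplication by functions of $Q$.
\end{lemma}

\begin{proof}
For $x\in D_p$, equation \eqref{eq:L} only involves the factor $\C^{D_p}$. So $L_{a,r}(D)=\bigotimes_pL_{a,r}(D_p)$.

Consider one factor, and let the index of $g_s$ range over the $p$-adic integers. If $p\nmid r$, a solution is determined by $\phi(0)$, and $g_{a/2r}$ is a solution; note that $a$ is even if $p=2$. If $p\nmid a$, we substitute $v\mapsto v+rx$ in the sum defining $\widehat\phi$ and obtain
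\[
\widehat\phi(y)=\ee\Big(r\,\ell(y,x)+\frac{ar}2\,Q(x)\Big)\widehat\phi(y+ax).
\]
So the Fourier transform maps $L_{a,r}$ to $L_{-r,a}$, and it does so bijectively because its fourth power is a nonzero scalar. By the first case, $L_{a,r}(D_p)=\C\,\widehat g_{-r/2a}$. Thus $L_{a,r}(D)$ is a line in $\cF(D)$, and it lies in $\cF^{odd}(D)$ if $r$ is odd.

Conversely, choose on each $D_p$, for $p$ dividing $2|D|$, a function $g_{s_p}$ or $\widehat g_{s_p}$. Take $a$ and $r\geq1$ with $(a,r)\equiv(2s_p,1)$ in the first case and $(a,r)\equiv(1,-2s_p)$ in the second, modulo the $p$-part of $2|D|$. We may also require $a\equiv1$ modulo the primes that divide $r$ but not $2|D|$. Then $(a,r)$ is admissible, and $L_{a,r}(D)$ is spanned by the product of the chosen functions. If $g_{s_2}$ was chosen at $p=2$, then $r$ is odd.

Finally, $g_1L_{a,r}=L_{a+2r,r}$, and every function of $Q$ is a polynomial in $g_1$.
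\end{proof}

We write $\{Q(v)\}$ for the representative of $Q(v)$ in $[0,1)$.

\begin{lemma}\label{Lemma:Span}
Each $\tau_C^u$ is a nonzero element of $\cF(D(C))$. The functions $\one_{Q^{-1}(\xi)}\,\tau_C^u$, for $u\in\U$ and $\xi\in\Q/\Z$, span $\cF(D(C))$. The same holds for $\cF^{odd}(D(C))$ if $u$ is restricted to have odd order.
\end{lemma}

\begin{proof}
The operator $W_C^{-1}$ commutes with $Y^x$ whenever $Cx=x$, and $Y^xY^vY^{-x}=u^{2\omega(x,v)}Y^v$. So it is a combination of the $Y^v$ with $r\mid\omega(x,v)$ for all such $x$, that is, with $v\in\Lambda_C+r\Lambda$. Since $\Tr(W_CW_C^{-1})\neq0$, we get $\tau_C^u\neq0$.

The elements of $\U$ are the numbers $u=\ee(-a/2r)$ with $(a,r)$ admissible and $r\geq1$, and $u$ has odd order exactly when $r$ is odd. Put
\[
\phi(v)=\ee\Big(\frac a{2r}\{Q(v)\}\Big)\tau_C^u(v)=\ee\Big(\frac a{2r}\,q(v)\Big)\Tr(W_CY^v).
\]
For $v,x\in\Lambda_C$, we have $Y^{v+rx}=u^{-r\omega(v,x)}Y^v$ on $V_u$, and \eqref{eq:beta} gives
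\[
q(v+rx)-q(v)+r\,\omega(v,x)=r^2q(x)+2r\beta(x,v).
\]
Hence $\phi$ satisfies \eqref{eq:L}, and so it spans $L_{a,r}(D(C))$. As $\phi$ and $\tau^u_C$ differ by a nowhere vanishing function of $Q$, the claims follow from Lemma \ref{Lemma:L}.
\end{proof}

\subsection{Separating the two traces}

Let $N=|D^+|\,|D^-|$. For $v\in D^\pm$, put $n_v=N\{Q(v)\}$, an integer between $0$ and $N-1$. The next lemma is a case of the character formula for the Weil representation over a finite field (see \cite{Tho}). We include a direct proof.

\begin{lemma}\label{Lemma:Prime}
Let $p\nmid2N$ be a prime, let $\eta$ be a primitive $p$-th root of unity, and let $u=\eta^N$. Let $\gamma_\pm$ be the trace of $W_{\pm B}$ on $V_u$. Then $\gamma_\pm\neq0$ and $\tau_\pm^u(v)=\gamma_\pm\,\eta^{n_v}$. Moreover:
\begin{enumerate}
\item if $t\neq\pm2$, then $\gamma_-/\gamma_+$ is the Legendre symbol $\big(\frac{t^2-4}p\big)$;
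\item if $t=2\epsilon$ with $\epsilon=\pm1$, then $|\gamma_\epsilon|\geq\sqrt p\,|\gamma_{-\epsilon}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every class of $D^\pm$ has a representative $v\in p\Lambda_{\pm B}$. For it, $Y^v=1$ and $Nq(v)\in p\Z$, so $\tau^u_\pm(v)=\eta^{-N\lfloor q(v)\rfloor}\gamma_\pm=\eta^{n_v}\gamma_\pm$. Lemma \ref{Lemma:Span} gives $\gamma_\pm\neq0$.

(1) Here $\Lambda_B=\Lambda$ and $N=|t^2-4|$. From the definition of $Y^v$, we have $P=\frac1p\sum_{v\in\Lambda/p\Lambda}Y^v$. Therefore
\[
\gamma_-=\Tr(W_BP)=\frac{\gamma_+}p\sum_{v\in\Lambda/p\Lambda}\eta^{Nq(v)},\qquad\text{where } q(v)=\frac{\omega(v,Bv)}{2-t}.
\]
The binary form $\omega(v,Bv)$ has discriminant $t^2-4$. After diagonalising it modulo $p$, the sum is a product of two quadratic Gauss sums, and it equals $p\big(\frac{t^2-4}p\big)$.

(2) After conjugation, we may assume that $\epsilon B=B_k$ for some $k\in\Z$. We can then take $W_{\epsilon B}f_j=u^{kj^2}f_j$. This gives $\gamma_{-\epsilon}=1$, while $\gamma_\epsilon=\sum_ju^{kj^2}$ has modulus $\sqrt p$ or $p$.
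\end{proof}

\begin{proposition}\label{Prop:Separate}
Let $\mathfrak s\in\cH_B$ and $\Phi(\mathfrak s)=(R^+,R^-)$. If $ev(\mathfrak s)=0$, then for each sign, each $u_0\in\U$ and each $\xi\in\Q/\Z$,
\[
\sum_{v\in D^\pm,\ Q(v)=\xi}R_v^\pm\,\tau_\pm^{u_0}(v)=0\quad\text{in }\C(z).
\]
If $ev^{odd}(\mathfrak s)=0$, the same holds for each $u_0$ of odd order.
\end{proposition}

\begin{proof}
We may assume that the $R_v^\pm$ are polynomials in $z$. Fix $u_0$, and define two polynomials
\[
F_\pm(T)=\sum_{v\in D^\pm}R_v^\pm(u_0T^N)\,T^{n_v}\,\tau^{u_0}_\pm(v)\in\C[T].
\]
Let $p$ be a large prime and $\eta$ a primitive $p$-th root of unity. Put $u_1=\eta^N$ and $u=u_0u_1$. Then $u\in\U$, and $u$ has odd order if $u_0$ does. By the Chinese remainder theorem, $f_j\mapsto f_j\otimes f_j$ is an isomorphism $V_u\cong V_{u_0}\otimes V_{u_1}$. It takes $Y^v$ to $Y^v\otimes Y^v$ and $P$ to $P\otimes P$, hence $W_B$ to a multiple of $W_B\otimes W_B$. So $\tau_\pm^u=c\,\tau_\pm^{u_0}\tau_\pm^{u_1}$, with the same $c\neq0$ for both signs. Proposition \ref{Prop:ev} and Lemma \ref{Lemma:Prime} now give
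\begin{equation}\label{eq:F}
\gamma_+F_+(\eta)=\gamma_-F_-(\eta)
\end{equation}
for all large $p$ and all primitive $p$-th roots $\eta$.

If $t\neq\pm2$, then $t^2-4$ is not a square, so its Legendre symbol takes each of the values $\pm1$ at infinitely many primes. By \eqref{eq:F}, both $F_+-F_-$ and $F_++F_-$ have infinitely many roots. Thus $F_+=F_-=0$.

If $t=2\epsilon$, then \eqref{eq:F} gives $|F_\epsilon(\eta)|\leq p^{-1/2}\max_{|T|=1}|F_{-\epsilon}(T)|$. Every point of the unit circle is a limit of such roots $\eta$ with $p\to\infty$. So $F_\epsilon=0$, and then $F_{-\epsilon}=0$ by \eqref{eq:F}.

In the identity $F_\pm=0$, keep the monomials whose degree is congruent to $N\{\xi\}$ modulo $N$. These come exactly from the $v$ with $Q(v)=\xi$, which proves the claim.
\end{proof}

\subsection{The non-horizontal classes}

We use the recolouring argument of \cite{GM}.

\begin{lemma}\label{Lemma:Vertical}
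If $w\notin h_B$, then $S_w(M_B)$ is a line on which $ev^{odd}$ is nonzero.
\end{lemma}

\begin{proof}
The class $w$ is represented by a section $K$ of the fibration. With any framing, $(M_B,K)$ is the mapping torus of a diffeomorphism of the torus with one banded point. Let $r\geq5$ be odd. Changing the colour of $K$ from $1$ to $r-3$ does not change $RT_\zeta(M_B,K)$, by \cite[Lemma 6.3(iii)]{BHMV1}. By \cite[Theorem 4.11]{BHMV2}, the TQFT space of the torus with one point coloured $r-3$ has a basis indexed by the even colours $c$ for which $(c,c,r-3)$ is an admissible triple. This condition reads $r-3\leq2c\leq r-1$, and exactly one even $c$ satisfies it. By the trace formula, $RT_\zeta(M_B,K)$ is the trace of an automorphism of a line, so it is nonzero.

There are $|h_B|$ classes $w\notin h_B$. Their graded subspaces are nonzero and have total dimension $|h_B|$ by Theorem \ref{Thm:Kinnear}, so each is a line.
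\end{proof}

\section{Dimension of the spaces of Gauss sums}\label{Sec:Gauss}

In this section, $D$ is a finite abelian group generated by two elements and equipped with a linking form. We prove the following.

\begin{theorem}\label{Thm:Gauss}
We have $\sum_{X\in D/2D}\dim\cF(D)|_X=\cR(D)$.
\end{theorem}

A coset of $2D$ is the product of a coset of $2D_2$ with all the $D_p$, $p$ odd. So both sides are products over the primes, and we may assume that $D$ is a $p$-group. We then write $\cF=\cE+\widehat\cE$. Note that $\dim\cE=\dim\widehat\cE=|Q(D)|$, and that all these functions are even.

\subsection*{Arithmetic preliminaries}

We shall use Wall's theorem \cite{Wal}: every linking form is an orthogonal sum of forms on cyclic groups of prime power order and of forms on groups $(\Z/2^b)^2$ satisfying $2^{b-1}Q=0$.

The next lemma is the reason why $\cE$ and $\widehat\cE$ have a computable intersection.

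\begin{lemma}\label{Lemma:Fibres}
Let $|D|=p^n$. If $p\mid s$, the sum of $\widehat g_s$ over the fibre $Q^{-1}(\xi)$ is $1$ for $\xi=0$ and $0$ otherwise. If $p=2$ and $s$ is odd, it is $1$ for $\xi=n/2\bmod\Z$ and $0$ otherwise.
\end{lemma}

\begin{proof}
For $s'\in\Z$, consider
\[
\Gamma=|D|\sum_vg_{s'}(v)\widehat g_s(v)=\sum_{v,x\in D}\ee\big(s'Q(v)+\ell(v,x)+sQ(x)\big).
\]
By Fourier inversion in $s'$, it suffices to show that $\Gamma=|D|$ if $p\mid ss'$, and that $\Gamma=(-1)^n|D|$ if $p=2$ and $ss'$ is odd. The group $GL_2(\Z_p)$ acts on $D\times D$, so $\Gamma$ depends only on the equivalence class over $\Z_p$ of the binary form $s'T_1^2+T_1T_2+sT_2^2$.

If $p\mid ss'$, this form is a product of two independent linear forms modulo $p$. By Hensel's lemma it is equivalent to $T_1T_2$, and $\Gamma=\sum_{v,x}\ee(\ell(v,x))=|D|$.

If $p=2$ and $ss'$ is odd, the form is irreducible modulo $2$. It is then a unit multiple of the norm form of the unramified quadratic extension of $\Z_2$. All units are norms, so the form and all its odd multiples are equivalent to $T_1^2+T_1T_2+T_2^2$. In particular $\Gamma$ is Galois invariant, hence an integer, and we may take $s=s'=1$. The associated bilinear form on $D\times D$ is nondegenerate, so $|\Gamma|=2^n$. The summand is invariant under $(v,x)\mapsto(x,-v-x)$, whose cube is the identity and whose only fixed point is $0$. Thus $\Gamma\equiv1\pmod3$, and $\Gamma=(-2)^n$.
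\end{proof}

Recall that $Z=\{v\in2D\mid Q(v)=0\}$.

\begin{lemma}\label{Lemma:Z}
We have $\one_Z\in\widehat\cE$ if and only if $Z^\perp$ is a union of fibres of $Q$. In that case $Z$ is a subgroup contained in $Z^\perp$.
\end{lemma}

\begin{proof}
The first condition means that $\widehat\one_Z$ is a function of $Q$. It implies the second, because $Z^\perp$ is the set on which $\widehat\one_Z$ equals $|Z|/|D|$. Conversely, if $Z^\perp$ is a union of fibres, it contains $Q^{-1}(0)\supset Z$. So $\ell$ vanishes on $Z\times Z$, the set $Z$ is a subgroup, and $\widehat\one_Z$ is a multiple of $\one_{Z^\perp}\in\cE$.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem \ref{Thm:Gauss} for $p$ odd]
Here $2D=D$ and $Z=Q^{-1}(0)$. If $p\nmid s$, completing the square shows that $\widehat g_s\in\cE$. So $\cF=\cE+\mathcal N$, where $\mathcal N=\Span\{\widehat g_s: p\mid s\}$. This is the Fourier transform of the space of functions of $pQ$, so $\dim\mathcal N=|p\,Q(D)|$. We must show that $\dim(\cE\cap\mathcal N)=\delta(D)$.

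By Lemma \ref{Lemma:Fibres}, $\cE\cap\mathcal N\subset\C\one_Z$. If $\delta(D)=0$, the intersection is zero by Lemma \ref{Lemma:Z}. Suppose that $\delta(D)=1$, so that $Z$ is a subgroup of $Z^\perp$. To get $\one_Z\in\mathcal N$, it suffices to prove that $Z^\perp=\{v\mid pQ(v)=0\}$.

Let $v\in Z^\perp$ have order $p^m$ modulo $Z$. Then $p^mQ(v)=\ell(p^mv,v)=0$. If $m\geq2$, we get $Q(p^{m-1}v)=0$, which contradicts the choice of $m$. So $pQ(v)=0$.

Conversely, suppose that $pQ(v)=0$ and $v\notin Z^\perp$. The nonzero $p$-group $\ell(v,Z)$ contains $\frac1p\Z/\Z$, so some $y\in Z$ satisfies $Q(v+y)=Q(v)+2\ell(v,y)=0$. Then $v+y\in Z$, and hence $v\in Z\subset Z^\perp$, a contradiction.
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2}}

\begin{proof}[Proof of Theorem \ref{Thm:Gauss} for $p=2$]
Let $|D|=2^n$ and $D[2]=\{x\mid2x=0\}$. For $x\in D[2]$ and $y\in D$, we have $Q(y+x)=Q(y)+Q(x)$. Translating by $x$ in the sum that defines $\widehat g_s(v)$ shows that it vanishes unless $\ell(v,x)=sQ(x)$ for all $x\in D[2]$. So for even $s$, the function $\widehat g_s$ is supported on $D[2]^\perp=2D$. For odd $s$, it is supported on
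\[
X_*=\{v\mid\ell(v,x)=Q(x)\text{ for all }x\in D[2]\},
\]
which is a coset of $2D$ because $Q$ is additive on $D[2]$.

Call the nonempty sets $X\cap Q^{-1}(\xi)$, for $X\in D/2D$, \emph{cells}. Let $\cE'$ be the space of functions that are constant on each cell; its dimension is $\sum_X|Q(X)|$. Each $\widehat g_s$ is supported on a single coset, so
\[
\bigoplus_X\cF|_X=\cE'+\widehat\cE.
\]
We must show that $\dim(\cE'\cap\widehat\cE)=\delta(D)$. By Lemma \ref{Lemma:Fibres}, $\widehat g_s$ has a nonzero sum on exactly one cell. This cell is $Z$ for even $s$, and $Z_*=X_*\cap Q^{-1}(n/2)$ for odd $s$. Hence
\[
\cE'\cap\widehat\cE\subset\Span\{\one_Z,\one_{Z_*}\}.
\]
We have $Z=Z_*$ exactly when $n$ is even and $Q$ vanishes on $D[2]$. In that case Lemma \ref{Lemma:Z} finishes the proof.

Suppose now that $Z\neq Z_*$, so that $\delta(D)=2$. We show that $\one_Z$ and $\one_{Z_*}$ lie in $\widehat\cE$. Wall's non-cyclic summands have square order, and $Q$ vanishes on their $2$-torsion. As $D$ has two generators, they cannot occur. So
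\[
D=\Z/2^a\oplus\Z/2^b,\qquad Q(x,y)=\frac{m_1x^2}{2^a}+\frac{m_2y^2}{2^b},
\]
with $a,b\geq0$ and $m_1,m_2$ odd, where $a+b$ is odd or (after reordering) $a=1$. If $a+b$ is odd, the two terms have $2$-adic valuations of different parities whenever both are nonzero. If $a=1$, the first term always lies in $\frac12\Z$, and it is an integer on $2D$. In both cases, the conditions defining $H:=\{v\mid2Q(v)=0\}$ and $Z$ can be tested on each term separately, and we find
\[
H=2^{\lfloor a/2\rfloor}\Z/2^a\oplus2^{\lfloor b/2\rfloor}\Z/2^b,\qquad Z=2^{\lceil a/2\rceil}\Z/2^a\oplus2^{\lceil b/2\rceil}\Z/2^b=H^\perp.
\]
The form $2\ell$ vanishes on $H$, so $Q$ is additive on $H$. Since $Z_*\subset H$, any two elements of $Z_*$ differ by an element of $Z$.

We have $\one_H\in\cE$, so $\one_Z\in\widehat\cE$. Next, $\one_H$ is a function of $2Q$, so $g_1\one_H$ is a combination of the $g_s$ with $s$ odd. Its Fourier transform $f$ therefore has sum zero on every cell other than $Z_*$. As $g_1$ restricts to a character of $H$, the function $f$ is a positive multiple of the indicator function of a coset of $Z$. This coset must lie in $Z_*$, and so it equals $Z_*$. Thus $\one_{Z_*}\in\widehat\cE$.
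\end{proof}

\subsection{Cyclic groups}

\begin{lemma}\label{Lemma:Cyclic}
Let $\alpha\geq1$. For any linking form, $\cR(\Z/p^\alpha)=\frac{p^\alpha+1}2$ if $p$ is odd, and $\cR(\Z/2^\alpha)=\lfloor2^\alpha/3\rfloor+2$.
\end{lemma}

\begin{proof}
Here $Q(x)=mx^2/p^\alpha$ with $p\nmid m$. We have $Z=p^{\lceil\alpha/2\rceil}D$ and $Z^\perp=p^{\lfloor\alpha/2\rfloor}D=\{v\mid pQ(v)=0\}$. So $\delta=1$, except that $\delta=2$ when $p=2$ and $\alpha$ is odd. Let $\sigma_\alpha=|Q(D)|$ be the number of squares modulo $p^\alpha$. For $\alpha\geq2$, the difference $\sigma_\alpha-\sigma_{\alpha-2}$ is the number of invertible squares modulo $p^\alpha$.

For $p$ odd, $\cR=\sigma_\alpha+\sigma_{\alpha-1}-1$. This is $\frac{p+1}2$ for $\alpha=1$, and it grows by $\frac12(p^\alpha-p^{\alpha-1})$ from $\alpha-1$ to $\alpha$.

For $p=2$, the values of $Q$ on the two cosets are disjoint, so $\cR=2\sigma_\alpha-\delta$. This is $2$ for $\alpha=1$ and $3$ for $\alpha=2$. For $\alpha\geq3$ it grows by $2^{\alpha-2}$ from $\alpha-2$ to $\alpha$. Both formulas follow by induction.
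\end{proof}

\section{Proof of the main results}\label{Sec:Concl}

\begin{proof}[Proof of Theorem \ref{Thm:Kernel}]
If $R^\pm$ is orthogonal to $\cF(D^\pm)$ for both signs, then both sums in Proposition \ref{Prop:ev} vanish, since $\tau_\pm^u\in\cF(D^\pm)$. The converse follows from Proposition \ref{Prop:Separate} and the spanning statement of Lemma \ref{Lemma:Span}. Restricting to roots $u$ of odd order gives the statement for $ev^{odd}$. The non-horizontal classes are covered by Lemma \ref{Lemma:Vertical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rank}]
On a $p$-group, the Galois automorphism that raises $p$-power roots of unity to the power $j$ sends $g_s$ to $g_{js}$ and $\widehat g_s$ to $\widehat g_{s/j}$. So $\cF(D)$ and $\cF^{odd}(D)$ are Galois stable, and they have bases consisting of rational-valued even functions. The standard pairing is nondegenerate on the even functions supported on a coset of $2D$. Proposition \ref{Prop:Basis} and Theorem \ref{Thm:Kernel} therefore give, for $w\in h_B$,
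\begin{equation}\label{eq:rank}
\dim ev(S_w(M_B))=\dim\cF(D^+)|_{X_w^+}+\dim\cF(D^-)|_{X_w^-},
\end{equation}
and likewise for $ev^{odd}$ and $\cF^{odd}$. Now sum over $w$, using Theorem \ref{Thm:Gauss} and Lemma \ref{Lemma:Vertical}.
\end{proof}

\begin{remark}\label{Rk:Each}
Section \ref{Sec:Gauss} also gives each term of \eqref{eq:rank}. On the coset of $2D$ with $2$-primary part $X$, the restriction of $\cF(D)$ has dimension $(|Q(X)|+\kappa_X)\prod_{p\neq2}\cR(D_p)$. Here $\kappa_X=0$ unless $X$ is $2D_2$ or $X_*$. If these two cosets coincide, $\kappa_X=|Q(D_2)|-\delta(D_2)$ for that coset. If they differ, $\kappa_X=|2Q(D_2)|-1$ for both, because the $\widehat g_s$ with $s$ of a given parity span a space of dimension $|2Q(D_2)|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Say that $D$ is \emph{detected} if, for every coset $X$ of $2D$, the space $\cF(D)|_X$ contains all even functions on $X$. By Theorem \ref{Thm:Gauss}, this is equivalent to $\cR(D)=|D/\{\pm1\}|$. By \eqref{eq:rank} and Lemma \ref{Lemma:Vertical}, $ev$ is graded injective if and only if $D^+$ and $D^-$ are both detected.

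\emph{Injectivity.} Suppose that $2D$ is cyclic of odd order $p^\alpha$, with $\alpha\geq0$. Then $D=D_2\oplus\Z/p^\alpha$ and $2D_2=0$. The cosets of $2D_2$ are points, so $\cR(D_2)=|D_2|$ by Theorem \ref{Thm:Gauss}. Lemma \ref{Lemma:Cyclic} gives $\cR(D)=|D_2|\frac{p^\alpha+1}2=|D/\{\pm1\}|$.

If $|2D|=2$, then $D$ is $\Z/4$ or $\Z/2\oplus\Z/4$. In the first case $\cR(D)=3$. In the second, $Q(x,y)=\frac{x^2}2\pm\frac{y^2}4$ in a suitable basis, and $\cR(D)=4+4-2=6$. In both cases this is $|D/\{\pm1\}|$.

\emph{Non-injectivity.} Suppose that $D$ is detected. Every isometry $\iota$ of $D$ fixes every function in $\cF(D)$. So if $\iota$ preserves each coset of $2D$, then
\begin{equation}\label{eq:iota}
\iota(v)\in\{v,-v\}\qquad\text{for all }v\in D.
\end{equation}
Decompose $D$ by Wall's theorem. If two summands were not killed by $2$, changing the sign on only one of them would contradict \eqref{eq:iota}. So either $2D=0$, or $2D=2D'\neq0$ for a single summand $D'$. If $D'$ has odd order, it is cyclic of prime power order and we are done. Otherwise $D$ is a $2$-group, of exponent $2^b$ with $b\geq2$. For $b\geq3$, multiplication by $1+2^{b-1}$ is an isometry that contradicts \eqref{eq:iota}. Hence either $D'=\Z/4$, in which case $|2D|=2$, or $D=D'=(\Z/4)^2$. In the last case $Q$ is constant on each coset of $2D$, so $\cR(D)\leq4+4<10=|D/\{\pm1\}|$, a contradiction. This proves (1).

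\emph{The map $ev^{odd}$.} If $ev^{odd}$ is graded injective, so is $ev$. It remains to examine the groups allowed by (1). If $2D$ has odd order, then $\cF^{odd}(D)$ and $\cF(D)$ have the same restriction to each coset. If $|2D|=2$, then $\cF^{odd}(D)=\cE(D)$ and $Q$ vanishes on $2D$. The restriction to $2D$ then has dimension $1$ instead of $2$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor:List} and \ref{Cor:Mk}]
For $B=B_k$, the group $D^+$ is $\Z/k$ if $k\neq0$ and is trivial if $k=0$. The group $D^-$ is $\Z/4$ for odd $k$ and $(\Z/2)^2$ for even $k$, so $\cR(D^-)$ is $3$ or $4$ accordingly. Theorem \ref{Thm:Rank} and Lemma \ref{Lemma:Cyclic} give Corollary \ref{Cor:Mk}. Changing $B$ to $-B$ exchanges $D^+$ and $D^-$, so Theorem \ref{Thm:Main} gives case (1) of Corollary \ref{Cor:List} when $t=\pm2$.

Let $t\neq\pm2$. The $p$-part of $D^\pm$ is non-cyclic exactly when $B\equiv\pm I\pmod p$. If $t\not\equiv2\pmod4$, then $2D^\pm$ is the odd part of $D^\pm$, and we obtain case (2).

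If $t\equiv2\pmod4$, one of the two groups, say $D$, has order divisible by $8$, so $2D$ has even order. Graded injectivity then forces $|2D|=2$, that is, $D\cong\Z/2\oplus\Z/4$. This means that $|t|\in\{6,10\}$ and $B\equiv I\pmod2$. The other group is then $(\Z/2)^2$ or $\Z/2\oplus\Z/6$, and both satisfy the criterion. This is case (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Sqrt}]
Let $D$ be a $p$-group with two generators and exponent $p^b$. Definition \ref{Def:R} gives $\cR(D)\leq5p^b$. Since $2\ell(v,v')=Q(v+v')-Q(v)-Q(v')$, some value of $Q$ has order at least $p^b$ if $p$ is odd, and at least $2^{b-1}$ if $p=2$. Multiplying this value by invertible squares gives $\cR(D)\geq|Q(D)|\geq p^b/16$.

Let $E^\pm$ be the exponent of $D^\pm$. The number of primes dividing $t^2-4$ is $o(\log|t|)$, so Theorem \ref{Thm:Rank} yields
\[
GM(M_B)=\max(E^+,E^-)\,|t|^{o(1)}.
\]
Now $E^\pm\geq|t\mp2|^{1/2}$, and $\dim S(M_B)=|t|+O(1)$ by Theorem \ref{Thm:Kinnear}. This proves the lower bound.

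Fix $B$ and let $n=2m+1$. As $B^j+B^{-j}=\Tr(B^j)I$, we have
\[
B^n-I=c\,B^m(B-I),\qquad c=1+\sum_{j=1}^m\Tr(B^j).
\]
So $D(B^n)$ has order $c^2|t-2|$ and exponent at most $|c|\,|t-2|$, which is $O(|\Tr B^n|^{1/2})$. The same argument applies to $-B^n=(-B)^n$, and the upper bound follows.
\end{proof}

\begin{remark}
The upper bound of \cite{Kit} comes from collinearity relations between pairs of Gauss sums. The first relation that it misses occurs for $k=32$. Consider the even function on $\Z/32$ equal to $1$ at $\pm2,\pm14$, to $-1$ at $\pm6,\pm10$, and to $0$ elsewhere. It is supported in one fibre of $Q$, it has sum zero, and it is an eigenvector of the Fourier transform. It is thus orthogonal to $\cF(\Z/32)$ and defines an element of the kernel of $ev$, although it is invariant under every isometry.
\end{remark}

\begin{remark}
Each trace $t$ with $|t|>2$ is shared by finitely many conjugacy classes, and $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ is not scalar modulo any prime. By Corollary \ref{Cor:List}, $ev$ is therefore graded injective for infinitely many Anosov torus bundles if and only if there are infinitely many pairs of odd prime powers that differ by $2$ or by $4$.
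\end{remark}

\end{document}
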